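\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title{Algebras with finitely many brick bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite dimensional algebras over an algebraically closed field
whose enveloping algebra is $\tau$-tilting finite. Up to Morita equivalence,
they are the quotients of $\Lambda\otimes N_n$, where $\Lambda$ is any local
algebra and $N_n$ is the radical square zero algebra of the linear quiver with
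$n$ vertices. No assumption is made on the quiver or on the representation
type. More generally, we prove that, in every $\tau$-tilting finite tensor
product of two connected algebras, one of the factors can be replaced by a
radical square zero Nakayama algebra without changing the set of bricks. As
applications, we count brick bimodules and verify Demonet's conjecture and the
second brick-Brauer--Thrall conjecture for all enveloping algebras.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

A module is called a {\em brick} if all its non-zero endomorphisms are
invertible. Bricks play a central role in $\tau$-tilting theory, which
originates in \cite{AIR}. By \cite{DIJ}, a finite dimensional algebra has
finitely many bricks if and only if it has finitely many basic $\tau$-tilting
modules, if and only if it has finitely many torsion classes. Such algebras
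are called {\em $\tau$-tilting finite}. They include all algebras of finite
representation type, but also all local algebras and many other wild algebras.

The representation type of tensor products of algebras is well understood, see
\cite{Le,LS,Wa2}. In particular, by \cite[Theorem~1]{MZ}, a basic connected
algebra has finitely many indecomposable bimodules exactly when it is the
radical square zero algebra $N_n$ of a linear quiver. The problem of classifying
$\tau$-tilting finite tensor products has been solved only under restrictions
on the factors. Triangular matrix algebras and products with a local factor
are treated in \cite{AH}, products of symmetric algebras in \cite{Ko}, and
products of simply connected algebras in \cite{MW}. In the last case,
$\tau$-tilting finiteness coincides with finite representation type by
\cite{Wa1}.

In this paper we solve this problem for enveloping algebras, that is, we answer
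the following question:

{\em Which finite dimensional algebras have only finitely many brick bimodules?}

The answer is given in Theorem~\ref{main}. Up to Morita equivalence, these
algebras are the quotients of $\Lambda\otimes N_n$, where $\Lambda$ is local.
The same answer is valid for the tensor square in place of the enveloping
algebra. The main difficulty comes from loops in the quiver. A single loop
already forces infinitely many indecomposable bimodules, whereas an algebra
with finitely many brick bimodules may have any number of loops, and the
outcome depends on the relations between loops and the other arrows. The
deciding condition turns out to be that each arrow generates a bimodule which
is cyclic both on the left and on the right.

We deduce the classification from two results on arbitrary tensor products.
We introduce a class of algebras which we call {\em algebras of type $N$}. Each
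such algebra $A$ has a canonical quotient $A^\flat$, which is a radical square
zero Nakayama algebra. Theorem~\ref{thmnec} says that, if a tensor product of
two connected algebras is $\tau$-tilting finite, then one of the factors is of
type $N$. Its proof isolates five small algebras and shows, by a single
dimension count in the style of Tits, that the product of any two of them is
$\tau$-tilting infinite. Theorem~\ref{thmloop} says that a factor $A$ of type
$N$ can be replaced by $A^\flat$. The closest earlier results of the latter
kind are the reduction modulo central elements in \cite{EJR} and the removal
of a local tensor factor in \cite{AH}. Together, the two theorems reduce the
general classification of $\tau$-tilting finite tensor products to the case in
which one factor is a radical square zero Nakayama algebra. We do not treat
that remaining case for an arbitrary second factor.

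Demonet's conjecture, see \cite{De}, predicts that every $\tau$-tilting
infinite algebra has an integral vector outside its $g$-vector fan. The second
brick-Brauer--Thrall conjecture, see \cite{MP}, predicts that such an algebra
has infinitely many bricks of the same dimension. Our proof exhibits the
required vector for every $\tau$-tilting infinite enveloping algebra. In
combination with \cite{MP}, this establishes both conjectures for this class of
algebras.

Here is the layout of the paper. Section~\ref{s2} introduces algebras of type
$N$ and states the classification. Section~\ref{s3} proves the necessary
condition for tensor products. Section~\ref{s4} compares bricks over
$A\otimes B$ and over $A^\flat\otimes B$. In Section~\ref{s5} we complete the
proof of the classification and enumerate brick bimodules.

\section{Algebras of type $N$ and the classification}\label{s2}

\subsection{Conventions}\label{s2.1}

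We work over an algebraically closed field $\Bbbk$ and write $\otimes$ for
$\otimes_\Bbbk$. Algebras are associative, unital, non-zero and finite
dimensional. Modules are finite dimensional right modules and are counted up
to isomorphism.

Let $A$ be a basic algebra and let $1=e_1+\dots+e_n$ be a decomposition into
primitive orthogonal idempotents. Set
\begin{displaymath}
P_i:=e_iA,\qquad R_i:=e_iAe_i,\qquad \fr:=\bigoplus_{i=1}^n\Rad(R_i).
\end{displaymath}
Paths in the Gabriel quiver $Q$ of $A$ are composed from right to left. Thus an
arrow $i\to j$ is an element of $e_jAe_i\cong\Hom_A(P_i,P_j)$. We denote by
$\Gamma(A)$ the quiver obtained from $Q$ by deleting all loops.

A homomorphism $f:P\to P'$ of projective modules is called {\em presilting} if
the map
\begin{equation}\label{eq1}
\End(P)\oplus\End(P')\to\Hom(P,P'),\qquad (u,v)\mapsto vf-fu,
\end{equation}
is surjective. Its {\em $g$-vector} is the element $[P']-[P]$ of the split
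Grothendieck group $K_0(A)$ of projective modules. Following \cite{AI}, we call
$A$ {\em $E$-finite} if every element of $K_0(A)$ is the $g$-vector of a
presilting map. We will use the following known facts.
\begin{enumerate}[(F1)]
\item An algebra is $\tau$-tilting finite if and only if it has finitely many
bricks. In this case it has finitely many torsion classes, see \cite{DIJ}.
\item Every $\tau$-tilting finite algebra is $E$-finite. Indeed, its $g$-vector
cones cover $K_0(A)\otimes_{\mathbb{Z}}\mathbb{R}$, see \cite{DIJ,As}, and each
maximal cone is spanned by a basis of $K_0(A)$, see \cite[Theorem~5.1]{AIR}.
\item An algebra which is not $E$-finite has infinitely many bricks of some
fixed dimension, see \cite{MP}.
\end{enumerate}
Demonet's conjecture is the converse of (F2). Fact (F3) is needed only for the
statements about bricks of fixed dimension.

\subsection{Algebras of type $N$}\label{s2.2}

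For $n\geq1$, let $N_n$ be the radical square zero algebra with vertices
$1,\dots,n$ and arrows $a_i:i\to i+1$, where $1\leq i<n$. For $n\geq2$, let
$\widetilde{N}_n$ be the radical square zero algebra which has, in addition, an
arrow $a_n:n\to1$. Each of these algebras is isomorphic to its opposite.

A basic connected algebra $A$ is said to be {\em of type $N$} if the following
conditions hold.
\begin{enumerate}[(N1)]
\item Each vertex of $\Gamma(A)$ is the source of at most one arrow and the
target of at most one arrow.
\item If $i\to j$ is an arrow of $\Gamma(A)$, then $e_jAe_i$ is cyclic both as
a left $R_j$-module and as a right $R_i$-module.
\item If $i\neq j$ and there is no arrow $i\to j$, then $e_jAe_i=0$.
\end{enumerate}
By (N1), the quiver $\Gamma(A)$ is that of $N_n$ or that of $\widetilde{N}_n$.
Accordingly, we call $A$ {\em linear} or {\em cyclic}. Both notions are
preserved by passing to $A^{\op}$. For every local algebra $\Lambda$, the
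algebra $\Lambda\otimes N_n$ is linear of type $N$.

We record a simple observation. Let $M=e_jAe_i$ be non-zero and cyclic on both
sides. Then $M/\fr M$ has dimension one, which gives $M\fr\subset\fr M$. The
opposite inclusion holds by symmetry. By Nakayama's lemma, every
$a\in M\setminus\fr M$ therefore satisfies
\begin{equation}\label{eq2}
M=R_ja=aR_i\qquad\text{and}\qquad \fr a=a\fr .
\end{equation}

\begin{lemma}\label{lem1}
Let $A$ be of type $N$.
\begin{enumerate}[$($i$)$]
\item\label{lem1.1} We have $\fr A=A\fr$. This is a nilpotent ideal $I$ of $A$,
and $A^\flat:=A/I$ is isomorphic to $N_n$ in the linear case and to
$\widetilde{N}_n$ in the cyclic case.
\item\label{lem1.2} If $A$ is linear, then $A$ is a quotient of
$\Lambda\otimes N_n$, for some local algebra $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each arrow $a_i$ of $\Gamma(A)$, choose an element as in \eqref{eq2} and
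denote it by $a_i$ as well. The equality $\fr A=A\fr$ follows from \eqref{eq2}
and (N3). Hence $I$ is an ideal contained in $\Rad(A)$, and the images of the
$e_i$ and the $a_i$ form a basis of $A/I$. The product along a path
$i\to j\to l$ in $\Gamma(A)$ is zero if $l\neq i$, by (N1) and (N3), and
belongs to $\fr$ if $l=i$. This proves claim~\eqref{lem1.1}.

In the linear case, the $e_i$ and the $a_i$ span a subalgebra isomorphic to
$N_n$. It commutes with the subalgebra
\begin{displaymath}
\Lambda:=\{r_1+\dots+r_n\,:\,r_i\in R_i\text{ for all }i,
\text{ and }a_ir_i=r_{i+1}a_i\text{ for }i<n\}.
\end{displaymath}
By \eqref{eq2}, any element of any $R_i$ can be extended, one step at a time in
both directions, to an element of $\Lambda$. Consequently, multiplication is a
surjective algebra homomorphism $\Lambda\otimes N_n\to A$. Reducing
$a_ir_i=r_{i+1}a_i$ modulo $I$ shows that all components of an element of
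$\Lambda$ have the same residue in $\Bbbk$. Thus $\Lambda\cap\fr$ is a
nilpotent ideal of codimension one in $\Lambda$. This proves
claim~\eqref{lem1.2}.
\end{proof}

\subsection{Statement of the classification}\label{s2.3}

The following theorem is the main result of the paper.

\begin{theorem}\label{main}
For any algebra $A$, the following statements are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{main.1} There are only finitely many brick $A$-$A$-bimodules, that
is, $A\otimes A^{\op}$ is $\tau$-tilting finite.
\item\label{main.2} The algebra $A\otimes A^{\op}$ has only finitely many bricks
in each dimension.
\item\label{main.3} The algebra $A\otimes A^{\op}$ is $E$-finite.
\item\label{main.4} Each block of the basic algebra of $A$ is linear of type $N$.
\item\label{main.5} The algebra $A$ is Morita equivalent to a quotient of
$\Lambda\otimes N_n$, for some local algebra $\Lambda$ and some $n\geq1$.
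\end{enumerate}
The equivalences remain true if $A\otimes A^{\op}$ is replaced by $A\otimes A$
and bimodules by $A\otimes A$-modules.
\end{theorem}

These conditions cannot be read off from the quiver. For example, take an arrow
$a:1\to2$ and loops $x$ at $1$ and $y$ at $2$, with $x^2=y^2=0$. With the
further relation $ya=ax$, we obtain an algebra of type $N$, which has eleven
brick bimodules by Corollary~\ref{corcount} below. With the relation $ax=0$
instead, condition (N2) fails and there are infinitely many brick bimodules.

\section{A necessary condition for tensor products}\label{s3}

\subsection{Statement of the result}\label{s3.1}

The aim of this section is to prove the following.

\begin{theorem}\label{thmnec}
Let $A$ and $B$ be basic connected algebras such that $A\otimes B$ is
$E$-finite. Then at least one of $A$ and $B$ is of type $N$.
\end{theorem}

By (F2), the theorem applies to all $\tau$-tilting finite tensor products of
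basic connected algebras.

\subsection{Auxiliary lemmata}\label{s3.2}

The next two lemmata are standard. We include the short proofs.

\begin{lemma}\label{lemquot}
Every quotient of an $E$-finite algebra is $E$-finite.
\end{lemma}

\begin{proof}
Let $\overline{C}$ be a quotient of $C$. The functor ${-}\otimes_C\overline{C}$
is full and essentially surjective on projective modules. Hence it preserves
surjectivity of \eqref{eq1} and induces a surjection
$K_0(C)\to K_0(\overline{C})$.
\end{proof}

\begin{lemma}\label{lemtits}
Let $P$ and $P'$ be non-zero projective modules over an $E$-finite algebra
which have no common non-zero direct summand. Then
\begin{displaymath}
\dim\Hom(P,P')<\dim\End(P)+\dim\End(P').
\end{displaymath}
\end{lemma}

\begin{proof}
Let $f:F\to F'$ be a presilting map with $g$-vector $[P']-[P]$. After splitting
off isomorphisms, we may assume that $f$ belongs to the radical of the category
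of projective modules. Then so does every map of the form $vf-fu$, and hence
every map $F\to F'$. Therefore $F$ and $F'$ have no common non-zero summand,
which forces $F\cong P$ and $F'\cong P'$. The map \eqref{eq1} is surjective and
has $(1,1)$ in its kernel. This gives the inequality.
\end{proof}

In particular, the Kronecker algebra is not $E$-finite.

\subsection{Five obstructions}\label{s3.3}

Let $H_1$, $H_2$ and $H_3$ be the path algebras of the quivers
\begin{displaymath}
1\to2\to3,\qquad 1\leftarrow2\to3\qquad\text{and}\qquad 1\to2\leftarrow3,
\end{displaymath}
respectively. Let $H_4$ be given by an arrow $1\to2$ and a loop $\varepsilon$
at $2$, with the only relation $\varepsilon^2=0$. Let $H_5$ be defined in the
same way, but with the loop at $1$. The last two are the algebras associated in
\cite{GLS} with the two orientations of the Dynkin diagram $B_2$. We call
$H_1,\dots,H_5$ the {\em obstructions}.

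For any algebra $C$, we equip $K_0(C)$ with the bilinear form given by
$\langle[P],[P']\rangle=\dim\Hom(P,P')$. The five obstructions have the
following feature in common.

\begin{lemma}\label{lemtriple}
Each obstruction has non-zero projective modules $X$, $Y$ and $Z$ such that
$\Hom(Z,X\oplus Y)=0$ and such that $x:=[X]$ and $w:=[Z]-[Y]$ satisfy
\begin{equation}\label{eq3}
\langle x,x\rangle=\langle w,w\rangle=\langle x,w\rangle=-\langle w,x\rangle .
\end{equation}
\end{lemma}

\begin{proof}
For $H_1$, take $Y=P_1$, $X=P_2$ and $Z=P_3$. Since $\Hom(P_i,P_j)$ has
dimension one for $i\leq j$ and is zero otherwise, all four numbers in
\eqref{eq3} are equal to $1$.

For the other obstructions, consider the following projective modules $U$ and
$V$. In each case $\Hom(V,U)=0$.
\begin{displaymath}
\begin{array}{c|c|c|c|c|c}
&U&V&\dim\End(U)&\dim\Hom(U,V)&\dim\End(V)\\ \hline
H_2&P_2&P_1\oplus P_3&1&2&2\\
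H_4&P_1&P_2&1&2&2\\
H_3&P_1\oplus P_3&P_2&2&2&1\\
H_5&P_1&P_2&2&2&1
\end{array}
\end{displaymath}
For $H_2$ and $H_4$, take $X=Y=U$ and $Z=V$. The four numbers in \eqref{eq3}
are $1$, $2+1-2$, $2-1$ and $1$. For $H_3$ and $H_5$, take $X=Y=U$ and
$Z=V\oplus V$. The four numbers are $2$, $4+2-4$, $4-2$ and $2$.
\end{proof}

\begin{proposition}\label{propprod}
If $H$ and $H'$ are obstructions, then $H\otimes H'$ is not $E$-finite.
\end{proposition}

\begin{proof}
Choose $X,Y,Z$ for $H$ and $X',Y',Z'$ for $H'$ as in Lemma~\ref{lemtriple}. Let
$m$ and $m'$ be the corresponding common values in \eqref{eq3}. Consider the
projective $H\otimes H'$-modules
\begin{displaymath}
F:=(X\otimes Y')\oplus(Y\otimes X')\qquad\text{and}\qquad
G:=(X\otimes Z')\oplus(Z\otimes X').
\end{displaymath}
The space of homomorphisms between two outer tensor products is the tensor
product of the corresponding spaces for the factors. Each of the four
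components of $\Hom(G,F)$ has a tensor factor contained in $\Hom(Z,X\oplus Y)$
or in $\Hom(Z',X'\oplus Y')$. Hence $\Hom(G,F)=0$. In particular, $F$ and $G$
have no common non-zero summand.

Set $\theta:=[G]-[F]=x\otimes w'+w\otimes x'$. As $\Hom(G,F)=0$, we have
\begin{displaymath}
\langle\theta,\theta\rangle=\dim\End(F)+\dim\End(G)-\dim\Hom(F,G).
\end{displaymath}
On the other hand,
\begin{align*}
\langle\theta,\theta\rangle&=
\langle x,x\rangle\langle w',w'\rangle+\langle x,w\rangle\langle w',x'\rangle
+\langle w,x\rangle\langle x',w'\rangle+\langle w,w\rangle\langle x',x'\rangle\\
&=mm'(1-1-1+1)=0.
\end{align*}
The claim now follows from Lemma~\ref{lemtits}.
\end{proof}

\subsection{Algebras without obstructions}\label{s3.4}

\begin{proposition}\label{propstr}
Let $A$ be a basic connected algebra which surjects neither onto the Kronecker
algebra nor onto an obstruction. Then $A$ is of type $N$.
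\end{proposition}

\begin{proof}
Fix a surjection $\pi:\Bbbk Q\to A$ with admissible kernel. We denote paths and
their images in $A$ by the same symbols.

{\bf Condition (N1).} Suppose that two arrows of $\Gamma(A)$ have a common
source or a common target. Factor out all other arrows, including loops, and
all vertices not incident with these two arrows. The two remaining arrows are
not composable, so the quotient is the Kronecker algebra, $H_2$ or $H_3$. This
is a contradiction.

{\bf Condition (N2).} Let $a:i\to j$ be an arrow of $\Gamma(A)$ and set
$M:=e_jAe_i$. Let $\fa$ be the ideal of $A$ generated by the arrows of
$\Gamma(A)$. Then $\fa^2$ is spanned by the paths containing at least two
arrows which are not loops. Let $T$ be the quotient of $A$ by the ideal
generated by $\fa^2$, by all $e_l$ with $l\neq i,j$, and by the arrow $j\to i$,
if there is one. Then
\begin{displaymath}
T=R\oplus M'\oplus S,\qquad\text{where}\quad
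R=e_iTe_i,\quad M'=e_jTe_i,\quad S=e_jTe_j .
\end{displaymath}
A path from $i$ to $j$ which visits a third vertex or uses an arrow $j\to i$
belongs to $\fa^2$. Therefore $M'=M/e_j\fa^2e_i$ and $M'=SaR$.

Suppose that $M'\neq Sa$. The right $R$-module $M'/\Rad(S)M'$ is generated by
$a$ and, by Nakayama's lemma, has dimension at least two. Hence it has a
quotient of the form $R/\fb$, where $\fb$ is a right ideal of codimension two.
As $R$ is local, we have $\Rad(R)^2\subset\fb\subset\Rad(R)$. It follows that
$\fb$ is a two-sided ideal and that
$R/\fb\cong\Bbbk[\varepsilon]/(\varepsilon^2)$. Thus
\begin{displaymath}
\fb\oplus\ker(M'\to R/\fb)\oplus\Rad(S)
\end{displaymath}
is an ideal of $T$, and the quotient by this ideal is $H_5$. This contradiction
shows that $M'=Sa$. The symmetric argument, with $H_4$ in place of $H_5$, shows
that $M'=aR$. We have proved that
\begin{displaymath}
M=R_ja+e_j\fa^2e_i=aR_i+e_j\fa^2e_i .
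\end{displaymath}

Consider a path from $i$ to $j$ with at least two arrows which are not loops.
By (N1), both the first and the last of these arrows are equal to $a$.
Therefore the path ends with a non-trivial cycle at $j$ and begins with a
non-trivial cycle at $i$. This gives $e_j\fa^2e_i\subset\fr M\cap M\fr$. By
Nakayama's lemma, $M=R_ja=aR_i$. This proves (N2) and shows that \eqref{eq2}
holds for every arrow $a$ of $\Gamma(A)$.

{\bf Condition (N3).} For a path $p$, let $\overline{p}$ be the path obtained
from $p$ by omitting all loops. Using \eqref{eq2} to move loops to the left, we
see that $p\in\fr\,\overline{p}$ whenever $p$ contains a loop.

Let $a:i\to j$ and $b:j\to l$ be arrows of $\Gamma(A)$ with $l\neq i$. We claim
that $ba=0$. By (N1), every path from $i$ to $l$ in $\Gamma(A)$ consists of
$ba$ followed by a cycle at $l$, which may be trivial. Consequently, every path
from $i$ to $l$ in $Q$ other than $ba$ belongs to $\fr\,ba$. Consider the
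surjection $\Bbbk Q\to H_1$ which keeps only $i$, $j$, $l$, $a$ and $b$. By
assumption, it does not vanish on $\ker\pi$. Since $\ker\pi$ is admissible,
some element of $e_l(\ker\pi)e_i$ contains $ba$ with a non-zero coefficient.
Hence $ba\in\fr\,ba$ in $A$, and so $ba=0$.

Now let $i\neq j$ be vertices such that there is no arrow $i\to j$. Then
$\Gamma(A)$ is not a cycle of length two. For every path $p$ from $i$ to $j$,
the path $\overline{p}$ has length at least two and thus vanishes in $A$ by the
previous paragraph. Therefore $p=0$ in $A$, which proves (N3).
\end{proof}

\subsection{Proof of Theorem~\ref{thmnec}}\label{s3.5}

As $A$ and $B$ are basic, both are quotients of $A\otimes B$. By
Lemma~\ref{lemquot}, neither of them surjects onto the Kronecker algebra.
Suppose that neither of them is of type $N$. By Proposition~\ref{propstr}, they
surject onto obstructions $H$ and $H'$, respectively. Then $H\otimes H'$ is
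$E$-finite by Lemma~\ref{lemquot}. This contradicts Proposition~\ref{propprod}
and completes the proof.

\section{Removing loops}\label{s4}

\subsection{Statement of the result}\label{s4.1}

In this section $A$ is an algebra of type $N$. The ideal $I$ and the quotient
$A^\flat$ are as in Lemma~\ref{lem1}.

\begin{theorem}\label{thmloop}
Let $B$ be any algebra. Assume that $A$ is linear or that $A^\flat\otimes B$ is
$\tau$-tilting finite. Then every brick over $A\otimes B$ is annihilated by
$I\otimes B$.
\end{theorem}

Note that $I$ need not be generated by central elements. We will instead find
an element which is central, up to a scalar twist, in the last power of $I$
that acts non-trivially on a given module.

\subsection{Twisted central elements}\label{s4.2}

\begin{lemma}\label{lemcent}
Let $L$ be an $A^\flat$-$A^\flat$-bimodule and set $V_i:=e_iLe_i$. Assume that
not all $V_i$ are zero and that $aV_i=V_ja$, for every arrow $a:i\to j$ of
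$A^\flat$. Then there is a non-zero element $z\in V_1\oplus\dots\oplus V_n$ such
that $a_iz=za_i$, for $1\leq i<n$. In the cyclic case, $z$ can be chosen so
that, in addition, $a_nz=\lambda za_n$, for some $\lambda\in\Bbbk^*$.
\end{lemma}

\begin{proof}
Let $E$ be the space of all $z=z_1+\dots+z_n$ with $z_i\in V_i$ which satisfy
$a_iz_i=z_{i+1}a_i$, for $1\leq i<n$. By assumption, any element of any $V_i$
extends step by step to an element of $E$. Thus all projections $E\to V_i$ are
surjective and $E\neq0$. This settles the linear case.

In the cyclic case, set $W:=a_nV_n=V_1a_n$ and define $f,g:E\to W$ by
$f(z)=a_nz$ and $g(z)=za_n$. Both maps are surjective. If $\dim E>\dim W$, take
$\lambda=1$ and any non-zero $z\in\ker(f-g)$. Otherwise $f$ and $g$ are
isomorphisms. Then take for $z$ an eigenvector of $g^{-1}f$ and for $\lambda$
its eigenvalue, which is non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thmloop}}\label{s4.3}

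Let $M$ be a brick over $A\otimes B$ and suppose that $MI\neq0$. Let $m\geq1$ be
maximal such that $MI^m\neq0$. Both
\begin{displaymath}
\overline{M}:=M/MI\qquad\text{and}\qquad M':=MI^m
\end{displaymath}
are modules over $C:=A^\flat\otimes B$. It is enough to prove that
\begin{equation}\label{eq4}
\Hom_C(\overline{M},M')\neq0 .
\end{equation}
Indeed, \eqref{eq4} gives a non-zero endomorphism
$M\to\overline{M}\to M'\subset M$. Its image lies in the proper submodule $MI$,
which is impossible for a brick.

Let $L$ be the quotient of $I^m$ by the ideal $\{x\in I^m:Mx=0\}$. This ideal
contains $I^{m+1}$, so $L$ is a non-zero $A^\flat$-$A^\flat$-bimodule. Each
non-zero $z\in L$ defines a non-zero $B$-linear map
\begin{displaymath}
\varphi_z:\overline{M}\to M',\qquad v\mapsto vz .
\end{displaymath}
By Lemma~\ref{lem1}, we have $I^m=A\fr^m=\fr^mA$. Hence $L$ is generated by
$\bigoplus_ie_iLe_i$ both as a left and as a right $A^\flat$-module. It follows
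that this sum is non-zero and that $a\,e_iLe_i=e_jLe_i=e_jLe_j\,a$, for every
arrow $a:i\to j$. Choose $z\in L$ as in Lemma~\ref{lemcent}. It commutes with
all $e_i$ and with $a_1,\dots,a_{n-1}$. In the linear case, $\varphi_z$ is
therefore $C$-linear, and \eqref{eq4} follows.

Now let $A$ be cyclic, so that $C$ is $\tau$-tilting finite. The group
$\Bbbk^*$ acts on $C$ by the automorphisms which rescale $a_n$ and fix $B$, the
$e_i$ and the other arrows. We have $\varphi_z(va_n)=\lambda\varphi_z(v)a_n$.
Thus $\varphi_z$ is a non-zero $C$-linear map to $M'$ from a twist of
$\overline{M}$ by one of these automorphisms.

By (F1), the set of torsion classes of $C$ is finite. The group $\Bbbk^*$ is
divisible and hence acts trivially on this set. In particular, the torsion
class
\begin{displaymath}
\mathcal{T}:=\{X\,:\,\Hom_C(X,M')=0\}
\end{displaymath}
is stable under all twists. Since a twist of $\overline{M}$ does not belong to
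$\mathcal{T}$, neither does $\overline{M}$. This is \eqref{eq4}, and the proof
is complete.

\subsection{Reduction for arbitrary tensor products}\label{s4.4}

\begin{corollary}\label{corred}
Let $A$ and $B$ be any basic connected algebras. Then $A\otimes B$ is
$\tau$-tilting finite if and only if, possibly after interchanging the factors,
$A$ is of type $N$ and $A^\flat\otimes B$ is $\tau$-tilting finite. In this
case $A\otimes B$ and $A^\flat\otimes B$ have the same bricks. If neither
factor is of type $N$, then $A\otimes B$ has infinitely many bricks of some
fixed dimension.
\end{corollary}

\begin{proof}
Bricks over a quotient algebra are bricks over the algebra itself. Hence the
first two claims follow from (F1), (F2) and Theorems~\ref{thmnec} and
\ref{thmloop}. The last claim follows from Theorem~\ref{thmnec} and (F3).
\end{proof}

\section{Proof of Theorem~\ref{main} and consequences}\label{s5}

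All statements in Theorem~\ref{main} are Morita invariant, so we assume that
$A$ is basic. The implication \eqref{main.1}$\Rightarrow$\eqref{main.3} is
(F2), the implication \eqref{main.1}$\Rightarrow$\eqref{main.2} is trivial, and
\eqref{main.2}$\Rightarrow$\eqref{main.3} is (F3). Three implications remain.

\subsection{Proof of \eqref{main.3}$\Rightarrow$\eqref{main.4}}\label{s5.1}

Let $A_0$ be a block of $A$. By Lemma~\ref{lemquot}, the algebra
$A_0\otimes A_0^{\op}$ is $E$-finite. By Theorem~\ref{thmnec}, one of $A_0$ and
$A_0^{\op}$ is of type $N$, and hence both are.

Suppose that $A_0$ is cyclic, with $n\geq2$ vertices. Then
$\widetilde{N}_n\otimes\widetilde{N}_n$ is $E$-finite, and so is its quotient
$C$ by the square of the radical. The vertices of the quiver of $C$ are the
pairs $(i,j)\in(\mathbb{Z}/n\mathbb{Z})^2$, and the arrows are
$(i,j)\to(i+1,j)$ and $(i,j)\to(i,j+1)$. Set
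\begin{displaymath}
F:=\bigoplus_{i+j=0}P_{(i,j)}\qquad\text{and}\qquad
G:=\bigoplus_{i+j=1}P_{(i,j)} .
\end{displaymath}
These modules have no common non-zero summand. Every arrow increases $i+j$ by
one, so $\dim\End(F)=\dim\End(G)=n$ and $\dim\Hom(F,G)=2n$. This contradicts
Lemma~\ref{lemtits}. Therefore $A_0$ is linear.

\subsection{Proof of \eqref{main.4}$\Rightarrow$\eqref{main.5}}\label{s5.2}

Let $A_1,\dots,A_t$ be the blocks of $A$. By Lemma~\ref{lem1}\eqref{lem1.2},
each $A_s$ is a quotient of $\Lambda_s\otimes N_{n_s}$, with $\Lambda_s$ local.
The algebra $\Lambda:=\Lambda_1\otimes\dots\otimes\Lambda_t$ is local and
surjects onto each $\Lambda_s$. For $n:=n_1+\dots+n_t$, the algebra $N_n$
surjects onto $N_{n_1}\times\dots\times N_{n_t}$. Hence $\Lambda\otimes N_n$
surjects onto $A$.

\subsection{Proof of \eqref{main.5}$\Rightarrow$\eqref{main.1}}\label{s5.3}

It is enough to consider $A=\Lambda\otimes N_n$. Then $A$ and $A^{\op}$ are
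linear of type $N$. Applying Theorem~\ref{thmloop} to each of the two factors,
we see that every brick over $A\otimes A^{\op}$ is a module over
$N_n\otimes N_n^{\op}$. By \cite[Theorem~1]{MZ}, the latter algebra has only
finitely many indecomposable modules.

Since $N_n\cong N_n^{\op}$ and $\widetilde{N}_n\cong\widetilde{N}_n^{\op}$, all
the above arguments also apply to $A\otimes A$. This completes the proof of
Theorem~\ref{main}.

\subsection{Enumeration of brick bimodules}\label{s5.4}

\begin{corollary}\label{corcount}
Let $A$ be a connected algebra with $n$ simple modules. Then either $A$ has
infinitely many brick bimodules of some fixed dimension, or the total number of
brick $A$-$A$-bimodules is
\begin{displaymath}
\frac{4n^3+3n^2-7n+3}{3}.
\end{displaymath}
\end{corollary}

\begin{proof}
Suppose that the first alternative does not hold. By Theorem~\ref{main}, we may
assume that $A$ is linear of type $N$. By Theorem~\ref{thmloop}, the brick
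$A$-$A$-bimodules are then exactly the brick $N_n$-$N_n$-bimodules.

By \cite[Subsection~2.4 and Proposition~2]{MZ}, the displayed number is the
number of indecomposable $N_n$-$N_n$-bimodules, and each of them is supported
on a commutative square or on a string without repeated vertices, with all
composition multiplicities at most one. The endomorphism algebra of such a
bimodule is local and embeds into a product of copies of $\Bbbk$, so it equals
$\Bbbk$. Thus all these bimodules are bricks.
\end{proof}

Finally, loops account for the entire difference between the two finiteness
conditions on bimodules.

\begin{corollary}\label{corgl}
Assume that the quiver of $A$ has no loops; by \cite{Ig}, this is the case if
$A$ has finite global dimension. Then $A$ has finitely many brick bimodules if
and only if it has finitely many indecomposable bimodules.
\end{corollary}

\begin{proof}
Bricks are indecomposable, which gives one implication. Conversely, a linear
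algebra of type $N$ without loops has $\fr=0$ and hence is isomorphic to some
$N_n$. So, if $A$ has finitely many brick bimodules, then, by
Theorem~\ref{main}, each block of $A$ is Morita equivalent to some $N_n$. The
claim now follows from \cite[Theorem~1]{MZ}.
\end{proof}

\end{document}
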